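\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\II}{\mathfrak{I}}

\begin{document}

\title{Prime Malcev superalgebras of characteristic three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every prime Malcev superalgebra of characteristic $3$ is a Lie superalgebra, which settles the case excluded from Shestakov's theorem. This follows from a stronger fact: in any Malcev algebra or superalgebra of characteristic $3$ the Jacobians span a nilpotent ideal, whose index is bounded by an absolute constant. We also classify the irreducible non-Lie modules in this characteristic.
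\end{abstract}
\maketitle

\section*{introduction}

Our goal is to complete the description of prime Malcev superalgebras in odd characteristic. Recall that an anticommutative algebra is a \emph{Malcev algebra} if its \emph{Jacobian} $J(x,y,z)=(xy)z+(yz)x+(zx)y$ satisfies $J(x,y,xz)=J(x,y,z)x$. By the work of Filippov (see \cite{fil82}), prime non-Lie Malcev algebras of characteristic different from $2$ and $3$ are orders in the seven-dimensional simple algebras of traceless octonions. In 1991 Shestakov \cite{she91} proved that any prime Malcev superalgebra of characteristic different from $2$ and $3$, with nonzero odd part, is a Lie superalgebra. Under the same restriction, Elduque and Shestakov \cite{eldshe} classified the irreducible non-Lie modules.

To our knowledge, the case of characteristic $3$ has remained open, and the neighboring varieties give good reasons to expect exceptions there. Simple alternative superalgebras that are neither associative nor purely even exist only in characteristics $2$ and $3$ (see \cite{zelshe, she97}). Characteristic $3$ also has many simple Lie superalgebras with no counterpart in characteristic zero (see \cite{eld}). For ordinary algebras, Filippov \cite{fil75} showed that semiprime Malcev algebras of characteristic $3$ are Lie algebras. This does not decide the question for superalgebras, since the Grassmann envelope of a superalgebra with nonzero odd part is never semiprime. What passes from algebras to superalgebras is a multilinear identity, and we therefore look for one.

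Our main result is Theorem \ref{main}. Let $M$ be a Malcev algebra or superalgebra over a commutative ring in which $3=0$, and let $J(M)$ be the span of its Jacobians. No finiteness condition is imposed. Then there is a chain of ideals
\[J(M)=K_0\supseteq K_1\supseteq\ldots\supseteq K_{24}=0,\qquad J(M)K_i\subseteq K_{i+1}.\]
Thus $M$ is an extension of an algebra satisfying the (super) Jacobi identity by a nilpotent ideal of bounded index. As far as we know, this is new for ordinary algebras too. It has no analogue in characteristic different from $2$ and $3$, where the seven-dimensional simple algebra is spanned by its Jacobians. We derive the following consequences:
\begin{enumerate}
\item Every semiprime Malcev superalgebra of characteristic $3$ is a Lie superalgebra, the cubic identity on odd elements included (Theorem \ref{semiprime});
\item Shestakov's theorem holds over every field of characteristic different from $2$ (Corollary \ref{odd char});
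\item An irreducible non-Lie module in characteristic $3$ has dimension $1|1$ over a suitable extension of the ground field, and the even part of the superalgebra annihilates it (Theorem \ref{modules}).
\end{enumerate}

The proof starts from a known observation. In characteristic $3$ the Lie triple product which Loos \cite{loos} attached to a Malcev algebra is equal to $-J$, so that $J$ is a ternary Lie product in the sense of \cite{fil85}. We construct a space $W$ of operators on the Lie algebra $\II$ of its inner derivations, and show that these operators commute (Proposition \ref{commute}). One may think of $\II$ as a Lie algebra of vector fields on a line, and of $W$ as a space of functions (see Example \ref{model}). Recovering a commutative ring of scalars from identities is an idea of Filippov \cite{fil82} in the case of Malcev algebras, and of Razmyslov \cite{raz} in the case of vector fields.

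The binary product is then used twice. First, it forces the derivatives of the functions from $W$ to generate a nilpotent ideal (Proposition \ref{derivatives}). Second, modulo this ideal $W$ provides an invariant bilinear form, for which the multiplication operators satisfy the relations of a Clifford algebra (Proposition \ref{form}). Together these facts give $W^{12}\II=0$, and the main theorem follows. Apart from Corollary \ref{odd char}, which quotes \cite{she91}, the proofs are self-contained. The identities of Sagle \cite{sagle} that we need are proved in the Appendix.

Finally, we do not claim that the constant $24$ is optimal, and we do not treat characteristic $2$.

\section{Basic definitions and results}

Unless stated otherwise, $\Phi$ is a commutative unital ring with $3\Phi=0$, and all algebras are $\Phi$-algebras. Thus $2=-1$ is invertible. In particular, skew-symmetric multilinear maps are alternating, and an identity that is quadratic in some variable is equivalent to its linearization. An expression such as $AB$ or $J(A,B,C)$, where $A, B, C$ are submodules, denotes the span of the corresponding elements. The symbol $\sum_{\mathrm{cyc}}$ denotes summation over the cyclic permutations of three indicated variables.

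A \emph{Malcev algebra} is an algebra $M$ with the identities
\[xx=0,\qquad J(x,y,xz)=J(x,y,z)x.\]
The Jacobian $J$ is alternating. Define the operators $L_x$ and $\Delta(x,y)$ on $M$ by $L_xz=xz$ and $\Delta(x,y)z=J(x,y,z)$, so that
\begin{equation}\label{delta}
\Delta(x,y)=L_{xy}-[L_x,L_y].
\end{equation}
The Malcev identity, together with the identity obtained from it by interchanging $y$ and $z$, reads
\begin{equation}\label{malcev}
\Delta(x,xy)=\Delta(x,y)L_x=-L_x\Delta(x,y).
\end{equation}
Linearizing in $x$, we obtain
\begin{equation}\label{linearized}
\Delta(x,wy)+\Delta(w,xy)=-L_x\Delta(w,y)-L_w\Delta(x,y).
\end{equation}
A linear operator $X$ on $M$ is called a \emph{$J$-derivation} if
\[XJ(x,y,z)=J(Xx,y,z)+J(x,Xy,z)+J(x,y,Xz),\]
or equivalently, if $[X,\Delta(x,y)]=\Delta(Xx,y)+\Delta(x,Xy)$ for all $x, y$.

The next lemma collects the specializations to characteristic $3$ of several classical identities (cf. \cite{sagle}). Its proof is given in the Appendix.

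\begin{lemma}\label{sagle}
The following statements hold in any Malcev algebra over $\Phi$:
\begin{enumerate}
\item Each $L_w$ is a $J$-derivation;
\item $L_{J(x,y,z)}=\Delta(x,yz)+\Delta(y,zx)+\Delta(z,xy)$;
\item $\Delta(a,b)^2=0$.
\end{enumerate}
\end{lemma}

Set $J(M)=J(M,M,M)$ and $\II=\Delta(M,M)\subseteq\mathrm{End}_{\Phi}(M)$. By \eqref{delta} and Lemma \ref{sagle}(1), the elements of $\II$ are $J$-derivations, and $[X,\II]\subseteq\II$ for any $J$-derivation $X$. Furthermore, if $A, B, C$ are ideals of $M$, then $J(A,B,C)$ is an ideal. By Lemma \ref{sagle}(2), $L_n\in\II$ for all $n\in J(M)$.

Let $\Lambda$ be the Grassmann algebra over $\Phi$ on countably many generators. The \emph{Grassmann envelope} of a superalgebra $M=M_{\bar 0}\oplus M_{\bar 1}$ is the algebra
\[\Lambda(M)=(\Lambda_{\bar 0}\otimes M_{\bar 0})\oplus(\Lambda_{\bar 1}\otimes M_{\bar 1}),\qquad (\xi\otimes x)(\eta\otimes y)=\xi\eta\otimes xy.\]
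We call $M$ a \emph{Malcev superalgebra} if $\Lambda(M)$ is a Malcev algebra. Malcev algebras are the purely even Malcev superalgebras. For homogeneous $x,y,z\in M$ set
\[J(x,y,z)=(xy)z+(-1)^{|x|(|y|+|z|)}(yz)x+(-1)^{|z|(|x|+|y|)}(zx)y.\]
Then $J(\xi\otimes x,\eta\otimes y,\zeta\otimes z)=\xi\eta\zeta\otimes J(x,y,z)$. Taking the Grassmann coefficients to be monomials in disjoint sets of generators, one obtains the following rule.

\begin{remark}\label{transfer}
A multilinear identity, written in terms of the product and of $J$, holds in $\Lambda(M)$ if and only if it holds for homogeneous elements of $M$ after the usual signs are inserted. The same is true if some of the variables are restricted to graded submodules of $M$ and to their envelopes.
\end{remark}

Ideals of superalgebras are assumed to be graded. A superalgebra is \emph{semiprime} if it has no nonzero ideal with zero square, and \emph{prime} if the product of any two nonzero ideals is nonzero. A Malcev superalgebra $M$ is a \emph{Lie superalgebra} if $J(M)=0$ and $(xx)x=0$ for all $x\in M_{\bar 1}$.

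\section{Auxiliary results on the Jacobian}

In this section $M$ is a Malcev algebra over $\Phi$.

\subsection{The operators $\la a,b\ra$}

For $a,b\in M$ define a linear operator $\la a,b\ra$ on $\II$ by
\[\la a,b\ra X=\Delta(a,Xb)+\Delta(b,Xa),\qquad X\in\II.\]
It is bilinear and symmetric in $a$ and $b$, and $\la a,a\ra X=-\Delta(a,Xa)$. Let $W\subseteq\mathrm{End}_{\Phi}(\II)$ be the span of these operators. It is also spanned by the operators $\la a,a\ra$. We write $W^j$ for the span of the products of $j$ elements of $W$, and $W^0\II=\II$.

Since $[X,\Delta(a,b)]=\Delta(Xa,b)+\Delta(a,Xb)$, we have
\begin{equation}\label{two terms}
\la a,b\ra X=2\Delta(a,Xb)-[X,\Delta(a,b)],\qquad X\in\II.
\end{equation}
If $X$ is any $J$-derivation and $w\in W$, define the operator $X\cdot w$ on $\II$ by
\begin{equation}\label{leibniz}
[X,wY]=w[X,Y]+(X\cdot w)Y,\qquad Y\in\II.
\end{equation}
Expanding the two commutators for $w=\la a,b\ra$ gives
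\begin{equation}\label{action}
X\cdot\la a,b\ra=\la Xa,b\ra+\la a,Xb\ra.
\end{equation}
In particular, $X\cdot w\in W$.

\begin{lemma}\label{basic}
The following identities hold:
\begin{enumerate}
\item $\la a,a\ra\Delta(y,z)=-\Delta(a,J(a,y,z))=-[\Delta(a,y),\Delta(a,z)]=\Delta(a,y)\Delta(a,z)$;
\item For any $w\in W$ the element $(w\Delta(y,z))u$ is alternating in $y,z,u$;
\item $\Delta(J(x,y,z),u)=\la x,z\ra\Delta(y,u)-\la y,z\ra\Delta(x,u)$;
\item $\la x,x\ra\Delta(y,u)=\la x,y\ra\Delta(x,u)$;
\item $\la x,y\ra\Delta(z,u)+\la y,z\ra\Delta(x,u)+\la z,x\ra\Delta(y,u)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first equality in (1) is the definition, and the second holds because $\Delta(a,y)$ is a $J$-derivation that kills $a$. Linearizing Lemma \ref{sagle}(3) in $b$, we see that $\Delta(a,y)$ and $\Delta(a,z)$ anticommute. This gives the third equality. Since $\Delta(a,y)\Delta(a,z)u$ is skew-symmetric both in $y,z$ and in $z,u$, we obtain (2).

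Expand both sides of $[\Delta(x,y),\Delta(z,u)]=-[\Delta(z,u),\Delta(x,y)]$, regarding the first entry of each commutator as a $J$-derivation. The result is
\[\Delta(J(x,y,z),u)=-\Delta(x,J(y,z,u))-\Delta(y,J(z,x,u))-\Delta(z,J(x,y,u)).\]
On the other hand,
\[\la x,z\ra\Delta(y,u)=-\Delta(x,J(y,z,u))+\Delta(z,J(x,y,u)),\]
\[\la y,z\ra\Delta(x,u)=\Delta(y,J(z,x,u))-\Delta(z,J(x,y,u)).\]
Subtracting and using $2=-1$, we obtain (3). Setting $z=x$ in (3) gives (4), and (5) is the linearization of (4).
\end{proof}

\subsection{Derivations attached to an element}

\begin{lemma}\label{key}
Let $p\in M$, and let $X$ be a $J$-derivation such that
\begin{equation}\label{attached}
J(p,Xy,z)=J(p,y,Xz)\quad\text{for all } y,z\in M.
\end{equation}
Then $(X\cdot w)\Delta(p,z)=0$ for all $w\in W$ and $z\in M$.
\end{lemma}
\begin{proof}
Set $E(x;y,z,u)=(\la p,x\ra\Delta(y,z))u$. By Lemma \ref{basic}(2), $E$ is alternating in the last three variables. For a quadruple $x_1,\ldots,x_4\in M$ set
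\[e_i=(-1)^{i-1}E(x_i;x_1,\ldots,\widehat{x_i},\ldots,x_4),\qquad 1\leq i\leq 4.\]
A permutation of the quadruple permutes the $e_i$ accordingly and multiplies them by its sign. Lemma \ref{basic}(3), applied to $\Delta(J(x_1,x_2,p),x_3)$, gives
\begin{equation}\label{inner}
J(J(p,x_1,x_2),x_3,x_4)=e_1+e_2.
\end{equation}
Since $\Delta(p,x_1)$ is a $J$-derivation, it follows that
\begin{equation}\label{outer}
J(p,x_1,J(x_2,x_3,x_4))=\sum_{k=2}^4(e_1+e_k)=e_2+e_3+e_4.
\end{equation}

Let $m_{ij}$ be the value of $e_i$ on the quadruple in which $x_j$ is replaced by $Xx_j$. Set
\[r_i=\sum_j m_{ij},\qquad c_i=\sum_j m_{ji},\qquad s=\sum_{i,j}m_{ij},\qquad t=\sum_i m_{ii}.\]
By \eqref{attached} and \eqref{inner}, $m_{11}+m_{21}=m_{12}+m_{22}$. Permuting the variables, we obtain
\begin{equation}\label{mij}
m_{ij}-m_{ji}=m_{ii}-m_{jj}\quad\text{for all } i,j.
\end{equation}
Summation over $j$ gives $r_i-c_i=4m_{ii}-t=m_{ii}-t$.

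Next, apply \eqref{attached} to $y=x_1$ and $z=J(x_2,x_3,x_4)$, and use that $X$ is a $J$-derivation. By \eqref{outer}, after permuting the variables,
\[\sum_{k\neq i}m_{ki}=\sum_{k\neq i}\sum_{j\neq i}m_{kj},\qquad\text{that is,}\qquad c_i-m_{ii}=s-r_i-c_i+m_{ii}.\]
As $3=0$, this means that $r_i-c_i=s-m_{ii}$. Comparing the two expressions for $r_i-c_i$, we find $2m_{ii}=s+t$. Hence $m_{11}=m_{22}$, and $m_{12}=m_{21}$ by \eqref{mij}.

Now take the quadruple $a,a,z,u$. Then
\[m_{11}=E(Xa;a,z,u)=-m_{22},\qquad m_{12}=E(a;Xa,z,u)=-m_{21},\]
so that all four elements vanish. By Lemma \ref{basic}(5),
\[(\la Xa,a\ra\Delta(p,z))u=-E(Xa;a,z,u)-E(a;Xa,z,u)=0.\]
It remains to recall that $X\cdot\la a,a\ra=2\la Xa,a\ra$, and that the operators $\la a,a\ra$ span $W$.
\end{proof}

\begin{corollary}\label{alternation}
For any $w\in W$ the following statements hold:
\begin{enumerate}
\item $(L_p\cdot w)\Delta(y,z)$ is alternating in $p,y,z$;
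\item $(\Delta(p,q)\cdot w)\Delta(y,z)$ is alternating in $p,q,y,z$;
\item $(X\cdot w)Y=(Y\cdot w)X$ for all $X,Y\in\II$.
\end{enumerate}
\end{corollary}
\begin{proof}
The operator $X=L_p$ satisfies \eqref{attached} by \eqref{malcev}. So does $X=\Delta(p,q)$, because
\[J(p,Xy,z)=-\Delta(p,z)\Delta(p,q)y,\qquad J(p,y,Xz)=\Delta(p,y)\Delta(p,q)z,\]
and $\Delta(p,y)\Delta(p,q)z$ is alternating in $y,q,z$ by Lemma \ref{basic}(1),(2). Therefore, the expressions in (1) and (2) vanish for $y=p$, which proves both statements. Interchanging the pairs $(p,q)$ and $(y,z)$ is an even permutation, so (3) follows from (2).
\end{proof}

\begin{proposition}\label{commute}
We have
\begin{equation}\label{square}
\la a,a\ra\la b,b\ra\Delta(y,z)=-\Delta(J(a,b,y),J(a,b,z)).
\end{equation}
In particular, the elements of $W$ commute with each other.
\end{proposition}
\begin{proof}
Let $T$ be the left hand side of \eqref{square}. Set $Z=\Delta(a,b)$, $P=\Delta(b,y)$ and $Q=\Delta(b,z)$. By Lemma \ref{basic}(1),
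\[\la b,b\ra\Delta(y,z)=-\Delta(b,Pz)=-[P,Q].\]
The first of these expressions gives $T=\Delta(a,ZPz)$. By Corollary \ref{alternation}(2) we have $(P\cdot\la a,a\ra)Q=0$. Hence the second expression and \eqref{leibniz} give
\[T=-[P,\la a,a\ra Q]=[P,\Delta(a,Zz)]=\Delta(Pa,Zz)+\Delta(a,PZz).\]
Here $Pa=Zy$. Besides, $P=\Delta(b,y)$ anticommutes with $Z=-\Delta(b,a)$, so that the last term equals $-T$. Thus $2T=\Delta(Zy,Zz)$, which is \eqref{square}. The right hand side of \eqref{square} does not change if $a$ and $b$ are interchanged, and the last statement follows.
\end{proof}

\begin{example}\label{model}
Consider the odd part of the supercommutative algebra $\Lambda[t]$, where $t$ is even. Endow it with the alternating ternary product $J(a,b,c)=(abc)'$, where the prime denotes $d/dt$. Since $3=0$, each $\Delta(a,b)$ is a $J$-derivation, and $\Delta(a,b)^2=0$ because $a^2=0$. The operator $\la a,a\ra$ sends $u\mapsto(yzu)'$ to $u\mapsto-(aa'yzu)'$. For $a=\xi+\eta t$ with $\xi,\eta\in\Lambda_{\bar 1}$ we have $aa'=\xi\eta$, hence $W^j\II\neq 0$ for all $j$. So the ternary identities used above do not suffice to make $W$ nilpotent. One has to use that $J$ is the Jacobian of a binary product.
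\end{example}

\subsection{Malcev algebras with a bilinear form}

\begin{proposition}\label{form}
Let $R$ be a commutative unital $\Phi$-algebra. Let $B$ be a Malcev $R$-algebra with a symmetric $R$-bilinear form $\la\ ,\ \ra:B\times B\to R$, such that
\[\la xy,z\ra+\la y,xz\ra=0,\qquad J(x,y,z)=\la x,z\ra y-\la y,z\ra x\]
for all $x,y,z\in B$. Then $\la nd,e\ra J(B)=0$ for all $n\in J(B)$ and $d,e\in B$.
\end{proposition}
\begin{proof}
The forms $\varphi(x,y,z)=\la xy,z\ra$ and
\[\omega(x,y,z,v)=\la J(x,y,z),v\ra=\la x,z\ra\la y,v\ra-\la y,z\ra\la x,v\ra\]
are alternating. The identity $J(x,y,x)=0$ and its linearization read
\begin{equation}\label{three}
\la x,x\ra y=\la x,y\ra x,\qquad \la x,y\ra z+\la y,z\ra x+\la z,x\ra y=0.
\end{equation}

Since $J(b,c,ya)=\varphi(y,a,b)c+\varphi(y,c,a)b$, Lemma \ref{sagle}(1) gives
\[L_yJ(a,b,c)=\sum_{\mathrm{cyc}}J(b,c,ya)=-\sum_{\mathrm{cyc}}\varphi(y,a,b)c,\]
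where the sums are over $a,b,c$. By \eqref{three}, $\varphi(y,a,b)y=\la y,y\ra ab$. Therefore,
\[L_y^2J(a,b,c)=-\sum_{\mathrm{cyc}}\varphi(y,a,b)yc=-\la y,y\ra\sum_{\mathrm{cyc}}(ab)c=-\la y,y\ra J(a,b,c).\]
Write $\{X,Y\}=XY+YX$. Linearizing in $y$, we obtain
\begin{equation}\label{clifford}
\{L_a,L_b\}=\la a,b\ra\quad\text{on the ideal } J(B).
\end{equation}
Further, for any $z\in B$ we have, by \eqref{three},
\[
\begin{aligned}
\{\Delta(a,b),L_c\}z&=\big(\la a,z\ra cb+\la cb,z\ra a\big)-\big(\la b,z\ra ca+\la ca,z\ra b\big)\\
&=\big(-\la a,cb\ra+\la b,ca\ra\big)z=2\varphi(a,b,c)z.
\end{aligned}
\]
From now on all operators are restricted to $J(B)$. The last formula, \eqref{delta} and \eqref{clifford} give
\begin{equation}\label{triple}
\{[L_a,L_b],L_c\}=\{L_{ab},L_c\}-\{\Delta(a,b),L_c\}=-\varphi(a,b,c).
\end{equation}
Using \eqref{clifford} once more, we find
\[[L_dL_e,L_a]=\la e,a\ra L_d-\la d,a\ra L_e=-L_{J(d,e,a)}.\]
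Take the commutator of \eqref{triple} with $L_dL_e$. The right hand side is a scalar and contributes zero. By the Leibniz rule and \eqref{triple}, it follows that $J(B)$ is annihilated by
\[\sum_{\mathrm{cyc}}\varphi(J(d,e,a),b,c)=\sum_{\mathrm{cyc}}\omega(d,e,a,bc)=\sum_{\mathrm{cyc}}\la\Delta(a,bc)d,e\ra.\]
By Lemma \ref{sagle}(2), the last sum equals $\la J(a,b,c)d,e\ra$.
\end{proof}

\section{Nilpotency of the Jacobian ideal}

\subsection{Nilpotency of $W$}

Let $M$ be a Malcev algebra over $\Phi$ and set $N=J(M)$. Let $D\subseteq W$ be the span of the operators $L_p\cdot w$, where $p\in M$ and $w\in W$. All products below are commutative by Proposition \ref{commute}.

\begin{proposition}\label{derivatives}
We have $D^2W^2\II=0$.
\end{proposition}
\begin{proof}
Fix $v,w\in W$ and set
\[G(p,q,y,z)=(L_p\cdot v)(L_q\cdot w)\Delta(y,z).\]
By Corollary \ref{alternation}(1), $G$ is alternating in $q,y,z$. Since the two operators commute, it is also alternating in $p,y,z$, hence in all four variables.

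If $X,Y,Z\in\II$, then $(X\cdot v)(Y\cdot w)Z$ is symmetric in $Y,Z$ by Corollary \ref{alternation}(3). By commutativity it is symmetric in $X,Z$ as well, hence also in $X,Y$. For $p,q\in N$ the operators $L_p$ and $L_q$ belong to $\II$. Thus $G(p,q,y,z)$ is both symmetric and skew-symmetric in $p,q\in N$, so it vanishes for such $p$ and $q$.

Since $G$ is alternating, it also vanishes whenever $y,z\in N$. In other words, $D^2\Delta(N,N)=0$. Finally, $W^2\II\subseteq\Delta(N,N)$ by \eqref{square}.
\end{proof}

\begin{proposition}\label{constants}
We have $W^5\II\subseteq D\II$.
\end{proposition}
\begin{proof}
The submodule $D\II$ is stable under $W$. By \eqref{leibniz}, it is stable under taking commutators with each $L_p$, and on $\overline{\II}=\II/D\II$ these commutators commute with the action of $W$. By \eqref{delta}, the same is true of the commutators with any $X\in\II$.

Let $R$ be the commutative unital subalgebra of $\mathrm{End}_{\Phi}(\overline{\II})$ generated by the image of $W$, and regard $\la a,b\ra$ as an element of $R$. By \eqref{action}, $\la pa,b\ra+\la a,pb\ra=0$ in $R$. Set $c=J(x,y,z)$ and apply Lemma \ref{basic}(3) to both terms on the right hand side of
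\[\la c,v\ra X=2\Delta(c,Xv)-[X,\Delta(c,v)],\qquad X\in\II.\]
Modulo $D\II$, the operators $\la x,z\ra$ and $\la y,z\ra$ can be moved out of the commutator. Using \eqref{two terms} again, we obtain
\[\la J(x,y,z),v\ra=\la x,z\ra\la y,v\ra-\la y,z\ra\la x,v\ra\quad\text{in } R.\]

Extend the form $R$-bilinearly to the Malcev $R$-algebra $R\otimes M$. The form is invariant, so its radical is an ideal. By the last formula, the quotient $B$ by this radical satisfies the hypotheses of Proposition \ref{form}. Pairing the conclusion of that proposition with an element $v$, we find
\begin{equation}\label{vanishing}
\la r,x\ra\la n,v\ra=0\ \text{ in } R\qquad\text{for all } r\in NM,\ n\in N,\ x,v\in M.
\end{equation}
For such $r$ and $n$, two applications of Lemma \ref{basic}(4) give
\[\la x,x\ra\la v,v\ra\Delta(r,n)=\la x,r\ra\la v,v\ra\Delta(x,n)=-\la x,r\ra\la v,n\ra\Delta(v,x).\]
By \eqref{vanishing}, this is zero in $\overline{\II}$. Thus $W^2\Delta(NM,N)\subseteq D\II$.

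On the other hand, $W\II\subseteq\Delta(N,M)$ by Lemma \ref{basic}(1). Since $N$ is an ideal, $J(M,M,N)\subseteq NM$. Hence \eqref{square} gives $W^3\II\subseteq\Delta(NM,N)$, and the statement follows.
\end{proof}

\begin{corollary}\label{twelve}
We have $W^{12}\II=0$.
\end{corollary}
\begin{proof}
Indeed, $W^{12}\II\subseteq W^7D\II=W^2DW^5\II\subseteq W^2D^2\II=0$.
\end{proof}

\subsection{The main theorem}

For a Malcev superalgebra $M$ set
\[K_0=J(M),\qquad K_{2j+1}=J(K_{2j},M,M),\qquad K_{2j+2}=J(K_{2j},K_0,M),\qquad j\geq 0.\]

\begin{theorem}\label{main}
Let $M$ be a Malcev algebra or superalgebra over a commutative ring $\Phi$ with $3\Phi=0$. Then $K_0\supseteq K_1\supseteq K_2\supseteq\ldots$ is a chain of ideals of $M$, such that
\[J(M)K_i\subseteq K_{i+1}\ \text{ for all } i,\qquad\text{and}\qquad K_{24}=0.\]
In particular, every left-normed product of $25$ elements of $J(M)$ is zero, and $J(M)$ is nilpotent of bounded index.
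\end{theorem}
\begin{proof}
By Lemma \ref{sagle}(1) and Remark \ref{transfer}, each $K_i$ is an ideal, hence $K_{2j}\supseteq K_{2j+1}\supseteq K_{2j+2}$. Similarly, Lemma \ref{sagle}(2) gives $K_0K_{2j}\subseteq K_{2j+1}$. Next, apply \eqref{linearized} with $x\in K_0$ to an element of $K_{2j}$. The operators $\Delta(x,wy)$, $\Delta(w,xy)$ and $L_w\Delta(x,y)$ send it into $K_{2j+2}$, hence so does $L_x\Delta(w,y)$. Thus $K_0K_{2j+1}\subseteq K_{2j+2}$. The signs that appear in the super case do not affect these inclusions.

The equality $K_{24}=0$ is a multilinear identity. By Remark \ref{transfer}, we may assume that $M$ is an algebra. Set $\II_j=W^j\II$. Then $\II_{j+1}\subseteq\II_j$, and $[\II,\II_j]\subseteq\II_j$ by \eqref{leibniz}. We claim that $K_{2j}\subseteq\II_jM$ for all $j$.

This is clear for $j=0$. Assume that it holds for some $j$. If $X\in\II_j$, then \eqref{two terms} shows that $\Delta(a,Xb)\in\II_j$ for all $a,b\in M$. Hence $\Delta(M,K_{2j})\subseteq\II_j$. By Lemma \ref{basic}(3),
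\[\Delta(K_0,K_{2j})\subseteq W\Delta(M,K_{2j})\subseteq\II_{j+1},\]
so that $K_{2j+2}\subseteq\II_{j+1}M$. The claim is proved, and $K_{24}=0$ by Corollary \ref{twelve}.

Finally, a product of more than $2^{23}$ elements of $J(M)$, with any bracketing, is obtained from one of its factors by at least $24$ successive multiplications by elements of $J(M)$. Therefore, it belongs to $K_{24}$.
\end{proof}

\begin{theorem}\label{semiprime}
Every semiprime Malcev superalgebra $M$ over $\Phi$ is a Lie superalgebra. In particular, all prime and all simple Malcev superalgebras of characteristic $3$ are Lie superalgebras.
\end{theorem}
\begin{proof}
If $J(M)\neq 0$, let $K_i$ be the last nonzero ideal of the chain. Then $K_iK_i\subseteq J(M)K_i\subseteq K_{i+1}=0$, which is impossible. Thus $J(M)=0$, that is, $L_{xy}$ is the supercommutator of $L_x$ and $L_y$ for all homogeneous $x,y$.

Let $x$ be odd and set $c=(xx)x$. Then $L_{xx}=2L_x^2$ commutes with $L_x$, whence $L_c=0$. So $\Phi c$ is an ideal with zero square, and $c=0$.
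\end{proof}

\begin{corollary}\label{odd char}
Over any field of characteristic different from $2$, a prime Malcev superalgebra with nonzero odd part is a Lie superalgebra.
\end{corollary}
\begin{proof}
In characteristic different from $2$ and $3$ this statement is the main theorem of \cite{she91}. In characteristic $3$ apply Theorem \ref{semiprime}.
\end{proof}

\begin{remark}
Let $M$ be a Malcev algebra or superalgebra over any commutative ring containing $\frac{1}{2}$. Theorem \ref{main}, applied to $M/3M$, shows that every left-normed product of $25$ Jacobians belongs to $3M$.
\end{remark}

\section{Irreducible non-Lie modules}

In this section $\Bbbk$ is a field of characteristic $3$ and $M$ is a Malcev superalgebra over $\Bbbk$. A superspace $V$ with an even bilinear map $M\times V\to V$ is an \emph{$M$-module} if the split null extension $M\oplus V$ is a Malcev superalgebra. A nonzero module is \emph{irreducible} if it has no graded submodules other than $0$ and $V$. It is a \emph{Lie module} if $J(M,M,V)=0$. For characteristic different from $2$ and $3$, the irreducible non-Lie modules are described in \cite{eldshe}.

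\begin{example}\label{clifford module}
Let $F$ be a field extension of $\Bbbk$ and let $\lambda\in F\setminus 0$. Let $f:M\to F$ be a nonzero $\Bbbk$-linear map that vanishes on $M_{\bar 0}+M^2$. Assume that the elements $\lambda f(x)f(y)$, where $x,y\in M$, generate $F$ as a $\Bbbk$-algebra. Let $V(F,\lambda,f)=Fv_0\oplus Fv_1$, where $v_0$ is even and $v_1$ is odd, with the $F$-linear action
\[xv_0=f(x)v_1,\qquad xv_1=\lambda f(x)v_0.\]

On the envelope of this superspace the operators $L_x$, where $x\in\Lambda(M)$, anticommute, and $L_{xy}=0$. Hence $\Delta(x,y)=-2L_xL_y=L_xL_y$. Consider the linearized Malcev identity
\[J(x,y,wz)+J(w,y,xz)=J(x,y,z)w+J(w,y,z)x.\]
If $y$ or $z$ lies in the module, both sides vanish. If $w$ does, both sides equal $-L_xL_yL_zw$, and the case of $x$ is symmetric. Thus $V(F,\lambda,f)$ is a module. It is not a Lie module, and it is irreducible by the assumption on $F$.
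\end{example}

\begin{theorem}\label{modules}
Every irreducible non-Lie $M$-module $V$ is isomorphic to some $V(F,\lambda,f)$. In particular, if $M$ is a Malcev algebra of characteristic $3$, then all its irreducible modules are Lie modules.
\end{theorem}
\begin{proof}
Set $E=M\oplus V$. For any ideals $A,B$ of $E$ the space $J(A,B,V)$ is a submodule, hence it is $0$ or $V$. In particular, $V=J(M,M,V)\subseteq J(E)$. If $J(J(E),E,V)=V$, then by induction $V$ is contained in all the ideals $K_{2j}$ of $E$, contrary to Theorem \ref{main}. So $J(J(E),E,V)=0$.

We first work with operators on $\Lambda(V)$, with arguments from $\Lambda(M)$. By Lemma \ref{basic}(1), $\Delta(a,y)\Delta(a,z)=0$. Therefore, the product
\[|x,y,u,v|=\Delta(x,y)\Delta(u,v)\]
is alternating in all four variables, and the operators $\Delta$ commute with each other. By \eqref{malcev}, the function
\[h(y,u,v)=|a,ay,u,v|=-L_a|a,y,u,v|\]
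is alternating. Since $\Delta(u,v)$ commutes with both $\Delta(a,y)$ and $L_a\Delta(a,y)=-\Delta(a,ay)$, we have
\[0=[L_a,\Delta(u,v)]\Delta(a,y)=|au,v,a,y|+|u,av,a,y|=2h(u,v,y).\]
Thus $\Delta(a,ay)\Delta(u,v)=0$. Linearize this identity, transfer it to $V$ by Remark \ref{transfer}, and use $V=J(M,M,V)$. It follows that $\Delta(a,ay)=0$ on $\Lambda(V)$. By \eqref{malcev}, each of the functions
\begin{equation}\label{three functions}
L_x\Delta(y,z),\qquad\Delta(y,z)L_x,\qquad\psi(x,y,z)=\Delta(x,yz)
\end{equation}
is now alternating in $x,y,z$. In particular,
\[[L_x,\Delta(y,z)]=\Delta(xy,z)+\Delta(y,xz)=-2\psi(x,y,z)=\psi(x,y,z).\]

Hence $\psi(x,y,z)\Delta(u,v)=L_x\Delta(y,z)\Delta(u,v)-\Delta(y,z)L_x\Delta(u,v)$. Both terms are alternating in all five variables. Consequently, $\psi(x,y,z)\psi(x',y',z')$ is alternating in $x,y,z,x'$ and in $x',y',z'$, hence in all six variables. Interchanging the two triples is an odd permutation, while the two factors commute. So this product is zero. For the submodule $U=J(M,M^2,V)$ this means $J(M,M^2,U)=0$, which excludes $U=V$. Thus $U=0$, that is $\psi=0$, and each $\Delta(y,z)$ commutes with each $L_x$.

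We now return to $V$. For homogeneous $x,y\in M$ let $\rho(x)$ be the action of $x$ on $V$, and set
\[\delta(x,y)=J(x,y,\,\cdot\,)|_V=\rho(xy)-\rho(x)\rho(y)+(-1)^{|x||y|}\rho(y)\rho(x).\]
By the above, $\delta(x,y)$ supercommutes with $\rho(M)$. Its kernel and image are submodules, so it is zero or invertible. If $\delta(x,y)$ is odd, then it supercommutes with itself, and $\delta(x,y)^2=0$. If $x$ and $y$ are even, then $\delta(x,y)^2=0$ by Lemma \ref{sagle}(3). Therefore, $\delta(x,y)=0$ unless both $x$ and $y$ are odd. On $M_{\bar 1}$ the map $\delta$ is symmetric and nonzero, so we may fix $y\in M_{\bar 1}$ such that $\lambda=\delta(y,y)$ is invertible.

Since the first function in \eqref{three functions} is alternating, we have $\rho(x)\lambda=\rho(y)\delta(x,y)$ for odd $x$, and $\rho(x)\lambda=\pm\rho(y)\delta(x,y)=0$ for even $x$. Thus
\[\rho(x)=f(x)\rho(y),\qquad\text{where } f(x)=\delta(x,y)\lambda^{-1},\]
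and $f(M_{\bar 0})=0$, $f(y)=1$. The formula for $\delta$ now gives $\rho(M_{\bar 0}M_{\bar 1})=0$ and $\lambda=-2\rho(y)^2=\rho(y)^2$. In particular, $f(M^2)=0$, and $\rho(y)$ is invertible.

Let $F$ be the even part of the unital algebra generated by $\rho(M)$. It is generated by the operators $\rho(x)\rho(x')=\lambda f(x)f(x')$, which commute with $\rho(M)$. So $F$ is commutative, and its nonzero elements act invertibly on $V$. The space $V_{\bar 0}$ is therefore a faithful irreducible $F$-module. It follows that $F$ is a field and $V_{\bar 0}=Fv_0$ for some $v_0$. Then $\lambda$ and all $f(x)=\rho(x)\rho(y)\lambda^{-1}$ belong to $F$, and $V_{\bar 1}=Fv_1$ with $v_1=\rho(y)v_0$. Hence $V\simeq V(F,\lambda,f)$.
\end{proof}

\begin{remark}
If $\Bbbk$ is algebraically closed and $V$ is finite dimensional, then $F=\Bbbk$. So $V$ has dimension $1|1$, and $M$ acts through a $0|1$-dimensional quotient. Example \ref{clifford module} also shows that the series $M\supseteq J(M,M,M)\supseteq J(J(M),M,M)\supseteq\ldots$ need not terminate. Thus the entry $K_0$ in the definition of $K_{2j+2}$ cannot be replaced by $M$.
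\end{remark}

\section{Appendix}

Here we prove Lemma \ref{sagle}. Only the definition of a Malcev algebra and the formulas \eqref{delta}--\eqref{linearized} are used.

\subsection{Statements (1) and (2)}

With cyclic sums over $x,y,z$, set
\[T=wJ(x,y,z),\qquad T_1=\sum_{\mathrm{cyc}}xJ(w,y,z),\]
\[T_2=\sum_{\mathrm{cyc}}J(wx,y,z),\qquad T_3=\sum_{\mathrm{cyc}}J(w,x,yz).\]
Statement (1) says that $T_2=T$, and statement (2) says that $T_3=-T$.

In any anticommutative algebra we have
\[T-T_1=T_2+T_3.\]
Indeed, both sides are alternating in $w,x,y,z$. On each side the monomial $((xy)z)w$ has coefficient $-1$, and the monomial $(xy)(wz)$ has coefficient $0$.

The function $S(w,x,y,z)=J(wx,y,z)+J(yz,w,x)$ is skew-symmetric in $w,x$ and in $y,z$. By \eqref{malcev},
\[S(w,x,w,z)=-\Delta(w,wx)z+\Delta(w,x)L_wz=0.\]
Hence $S$ is alternating, and $T_2+T_3=\sum_{\mathrm{cyc}}S(w,x,y,z)=3S(w,x,y,z)=0$. It follows that $T_1=T$.

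Finally, apply \eqref{linearized} to $z$ and sum cyclically over $x,y,z$. This gives $T_2-T_3=-T_1-3T=-T$. Together with $T_2+T_3=0$, we obtain $T_2=T$ and $T_3=-T$.

\subsection{Statement (3)}

Set $A=L_a$, $B=L_b$ and $Z=\Delta(a,b)$. By \eqref{malcev}, $Z$ anticommutes with $A$ and $B$, and
\[\Delta(a,ab)=-AZ,\qquad\Delta(ab,b)=\Delta(b,ba)=BZ.\]
Since $B$ is a $J$-derivation,
\[\Delta(a,b(ab))=[B,\Delta(a,ab)]=-BAZ+AZB=-(AB+BA)Z.\]
Now take $x=a$, $w=ab$ and $y=b$ in \eqref{linearized}. We obtain
\[(AB+BA)Z=\Delta(a,(ab)b)=-ABZ-L_{ab}Z.\]
Therefore, $L_{ab}Z=-(2AB+BA)Z=[A,B]Z$. By \eqref{delta}, this is the identity $Z^2=0$.

\end{document}
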